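# AGREEING TO MANY DECIMAL PLACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Bayesians with a common prior can probably agree on an expectation to within $\varepsilon$ by exchanging $O(1/\varepsilon^2)$ bits. Aaronson, who proved this, left open the exponential gap to his lower bound of $\Omega(\log(1/\varepsilon))$. I show that polylogarithmically many bits suffice, even when the signals are strongly correlated. The cost is polynomial in $\log(1/\varepsilon)$ and in a logarithmic measure of dependence. In particular, it is polynomial in the logarithm of the rank of the prior. The quantity being estimated and the number of possible signals are unrestricted.

## 1 Introduction

Experts who share a model of the world often see different evidence. Two doctors examine different test results. Two analysts follow different firms. Aumann (1976) showed that their estimates must coincide once those estimates are common knowledge. Geanakoplos and Polemarchakis (1982) showed that the experts can get there by repeatedly announcing their estimates.

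How long must the conversation be? Suppose Alice and Bob want their expectations of a quantity in $[0,1]$ to be within $\varepsilon$, with probability $1-\delta$. Aaronson (2005) showed that $O(1/(\delta\varepsilon^2))$ bits suffice, and that repeated announcements can take almost $1/\varepsilon^2$ bits. For arbitrary protocols, his lower bound is only $\Omega(\log(1/\varepsilon))$. He asked whether the upper bound can be improved.

In this paper, I obtain an exponential improvement for a broad class of priors. Suppose that, outside a small exceptional event, each pair of signals has one of two properties. Either it is at most $2^d$ times as likely as it would be under independence, or one agent assigns probability at least $2^{-d}$ to the other's signal. Then
$$\big(d+\log(1/\varepsilon)+1/\delta\big)^{O(1)}$$
bits suffice. For example, the signals may be independent conditional on an unobserved state with $2^{\mathrm{polylog}(1/\varepsilon)}$ values. Aaronson's lower bound uses independent signals, so for such priors and fixed $\delta$ the worst-case cost is $(\log(1/\varepsilon))^{\Theta(1)}$. I do not remove the dependence on $d$, and the question for unrestricted priors remains open.

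To see the difficulty, imagine Alice announces her expectation to many decimal places. Bob revises his expectation and announces it. This teaches Alice something, so her announcement is now out of date. The process can continue for a long time.

Now suppose that, with small probability, Alice sends a message normally sent by other types. Bob's expectation then includes a small contribution from each of many alternative readings of her message. If these contributions vary enough across Bob's types, the late digits of his expectation tell Alice almost nothing about the quantity being estimated. He can announce those digits without making her announcement obsolete. If the contributions do not vary enough, then a short summary of Bob's signal captures how he would react to Alice. In that case, I show that the agents can halve the scale of the problem.

Correlation threatens this plan, because Bob may be able to tell which reading is correct. However, a short conversation that detects correlation also uses some of it up. After polynomially many such conversations, the remaining correlation is hard to detect. It may still be enormous, and it may move expectations by far more than $\varepsilon$, so it must be carried through the whole construction.

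Recent work on agreement has emphasized when it implies accuracy (Frongillo, Neyman, and Waggoner, 2023; Kong and Schoenebeck, 2023), how to weaken Bayesian rationality (Collina, Goel, Gupta, and Roth, 2025), and how to compute useful protocols (Bedaywi, Emmons, Haghtalab, and Russell, 2026). For the problem studied here, the best published bound I know is Aaronson's, even when signals are independent.

The proof borrows several ideas. Messages are described by splitting a distribution, as in Aumann and Maschler (1995). Refining a message until a convex potential stops growing is the method of Aaronson (2005) and Frieze and Kannan (1999). Aaronson also added noise to messages, in order to make them easier to simulate. The removal of exceptional sets by minimax follows the Nikishin–Maurey factorization argument. That public discussion cannot increase mutual information is familiar from Maurer (1993) and Ahlswede and Csiszár (1993). The last step uses Slepian–Wolf hashing and an approximate form of Dvoretzky–Wald–Wolfowitz purification.

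## 2 Model

Alice observes $x\in X$ and Bob observes $y\in Y$, where $X$ and $Y$ are finite. The pair is drawn from a common prior $\mu$ with marginals $\mu_X,\mu_Y$. The agents want to estimate $f:X\times Y\to[0,1]$.

In a *protocol*, each bit depends on the sender's signal, the earlier bits, and possibly the sender's private coins. Its length is the largest number of bits sent. Given $(x,y)$, the probability of a transcript $\tau$ factors as $\alpha_\tau(x)\beta_\tau(y)$. The final expectations are $a=\mathbf E[f\mid x,\tau]$ and $b=\mathbf E[f\mid y,\tau]$.

**Definition.** The agents *$(\varepsilon,\delta)$-agree* if $\mathbf P(|a-b|>\varepsilon)\le\delta$.

**Definition.** The *dependence* of a pair in the support of $\mu$ is
$$d(x,y):=\log_2\min\left\{\frac{\mu(x,y)}{\mu_X(x)\mu_Y(y)},\ \frac1{\mu(x\mid y)},\ \frac1{\mu(y\mid x)}\right\}.$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $\varepsilon,\delta\in(0,\frac12)$ and $d\ge0$, and suppose $\mu\{d(x,y)>d\}\le\varepsilon\delta/100$. Then, for every $f$, the agents can $(\varepsilon,\delta)$-agree using a deterministic protocol of length at most $(d+\log_2(1/\varepsilon)+1/\delta)^C$.*

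For example, suppose the matrix $\mu$ has rank at most $S$. This holds if the signals are independent conditional on a state with $S$ values. The matrix $\mu(x,y)/\sqrt{\mu_X(x)\mu_Y(y)}$ has singular values at most one, so $\mathbf E_\mu[\mu/(\mu_X\mu_Y)]\le S$. Markov's inequality lets us take $d=\log_2(100S/(\varepsilon\delta))$. This gives

**Corollary.** *If the prior has rank at most $S$, then $(\log S+\log(1/\varepsilon)+1/\delta)^{O(1)}$ bits suffice.*

We will sometimes delete unlikely pairs from the prior. Alice's original expectation is a convex combination of her new expectation and a number in $[0,1]$. The weight on the latter is her conditional probability of the deleted set. This implies

**Lemma 1.** *Fix a protocol, and delete pairs of total mass $e$ from $\mu$. Then each agent's final expectation changes by at most $e$ on average under $\mu$.*

## 3 Protocols

Throughout, $n$ is a sufficiently large integer, and all implicit constants are absolute. For a function $H$ on $X\times Y$ and signed measures $P,Q$, write $H(P,Q):=\sum_{x,y}P(x)Q(y)H(x,y)$. A signal is identified with its point mass. Set
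$$\gamma=n^{-3},\quad L=n^4,\quad k=n^{18},\quad A=n^{30},\quad \theta_0=A^{-141},\quad \theta=n^{-50}\theta_0,$$
$$K_0=20nk/\theta^2,\qquad K_1=K_0+n^2+3,\qquad K_*=4nK_1.$$

Until Section 3.4, signals are drawn independently. Correlation is represented by a fixed function $G:X\times Y\to[0,2^n]$, which will later be a likelihood ratio.

A *state* is a pair $(p,q)$ of distributions on $X$ and $Y$. Conditioning $p\otimes q$ on a transcript produces another state. In state $(p,q)$, the agents' *opinions* are
$$\frac{(Gf)(x,q)}{G(x,q)}\qquad\text{and}\qquad\frac{(Gf)(p,y)}{G(p,y)}.$$
These are their expectations under the prior proportional to $G\cdot(p\otimes q)$. Given a *center* $c\in\mathbb R$, let $F_c:=G\cdot(f-c)$. We will always have $|c|\le n^6$, so $|F_c|\le2^{2n}$.

A *$K$-bit split* of a measure $p$ consists of at most $2^K$ distributions $p_m$ with weights $w_m\ge0$ such that $\sum_mw_mp_m\le p$. It is *full* if equality holds. Write $\mathbf E_m$ for $\sum_m w_m$. Alice implements a split by sending label $m$ with probability $w_mp_m(x)/p(x)$, and quitting otherwise. A *refinement* replaces each $p_m$ by a full split of $p_m$.

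**Definition.** A state is *$\theta$-flat* if $\mathbf E_m\mathbf E_{y\sim q}|G(p_m,y)-1|\le\theta$ for every $K_*$-bit split of $p$, and likewise with the agents exchanged.

**Definition.** A *deal* is a protocol with a set of accepted transcripts such that, conditional on acceptance, with probability at least $1-1/n$ both opinions are defined and differ by at most $2^{-n/2}$. A state is *open* if it has a deal of length at most $2K_*$ with acceptance probability at least $\theta$.

### 3.1 Masked Announcements

Consider a list of distributions $P_0,P_1,P_1^+,P_1^-,\dots,P_L^+,P_L^-$ on $X$, with average $\bar P$. Think of $P_0$ as the usual reading of Alice's message and of the others as unlikely readings.

**Lemma 2.** *Let $F=F_c/D$, where $2^{-n}\le D\le2^{2n+1}$, and put $r_j(y)=F(P_j^+-P_j^-,y)$. Suppose a distribution $q$, a set $J\subseteq Y$, and numbers $\ell,u$ satisfy the following conditions.*

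*(a) $q(J)\ge1/A$. For all $y\in J$ and all $P$ in the list, $|F(P,y)|\le A$ and $|G(P,y)-1|\le\theta_0$.*

*(b) The pairs in $J\times J$ with $\max_j|r_j(y)-r_j(y')|<1/A$ have $q\otimes q$-mass at most $2^{-n^2/2}$.*

*(c) $\mathbf E_q(F(P_0,y)-u)_+\ge1/A$ and $\mathbf E_q(\ell-F(P_0,y))_+\ge1/A$. For all $y\in J$, $\ell+1/A\le F(P_1,y)\le u-1/A$.*

*(d) $\mathbf E_q|G(P_0,y)-1|\le\theta_0$. Every full $n^2$-bit split $(p_i)$ of $P_0$ has $\mathbf E_i\mathbf E_q\Delta_i\le\theta_0$, where*
$$\Delta_i(y):=|F(p_i-P_0,y)|+|G(p_i-P_0,y)|.$$

*Then $(\bar P,q)$ has a deal of length $O(n)$ with acceptance probability at least $A^{-34}$.*

*Proof.* See the appendix. ∎

Condition (b) supplies the mask. Condition (c) lets Bob make a final adjustment to Alice's opinion. Condition (d) says that one more short message from Alice hardly affects Bob.

### 3.2 When There Is No Mask

Fix a center $c$. The *effect* of a split on a measure $q$ is
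$$\mathbf E_m\sum_yq(y)|F_c(p_m,y)|.$$
Refining a split cannot reduce its effect. Let $D_K(p,q)$ be the supremum of the effects of $K$-bit splits of $p$.

**Lemma 3.** *Let $(p,q)$ be $4\theta$-flat and not open. Suppose $K+K_0+n^2\le K_*$, $2^{-n}\le D\le2^{2n+1}$, and $D_{K+K_0}(p,q)\le D$. Then every $K$-bit split of $p$ has a refinement $(p_m)$ of at most $K+K_0$ bits with the following properties.*

*(i) Every further refinement $(p_{m,i})$ by $k$ bits satisfies*
$$\mathbf E_{m,i}\mathbf E_q|F_c(p_{m,i}-p_m,y)|\le\theta D.$$

*(ii) After discarding labels of weight at most $2\gamma$ and signals $y$ of mass at most $\gamma$, the retained signals can be partitioned into fewer than $2^k$ cells so that*
$$\sum_{m,y\text{ retained}}w_mq(y)\,|F_c(p_m,y)-F_c(p_m,q_{[y]})|\le40\gamma D.$$
*Here $q_{[y]}$ is $q$ conditioned on the cell containing $y$.*

*Proof.* See the appendix. ∎

The important point is that Bob's cell can be described in $k$ bits, although Alice's message may be much longer.

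### 3.3 Halving the Scale

**Definition.** A state $(p,q)$ with center $c$ is *$s$-calm, with Alice to speak*, if $\mathbf E_p|F_c(x,q)|\le s$ and every full $k$-bit split $(q_i)$ of $q$ satisfies
$$\mathbf E_i\mathbf E_p|F_c(x,q_i-q)|\le\gamma s.$$
The definition with Bob to speak is symmetric.

**Lemma 4.** *Let $(p,q)$ be $\theta$-flat and $s$-calm with Alice to speak, where $2^{-n}\le s\le2n^3$. Then at least one of the following holds.*

1. *Some state $(\hat p,\hat q)$ with $\hat p\le2p$ and $\hat q\le2q$ is open.*
2. *A protocol of length at most $K_*+2$ leads, except with probability $O(n^{-2})$, to a state that is $s/2$-calm with Bob to speak. The center moves by at most $n^2s$.*

*Proof.* Suppose the first alternative fails, and write $F=F_c$. Consider measures $\tilde p\le p$ and $\tilde q\le q$ of mass at least $3/4$. Their normalizations form a $4\theta$-flat state that is not open.

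Suppose $D_{K+K_0}(\tilde p,\tilde q)\le D$, with $s\le D\le 2^{2n}$. Apply Lemma 3 to the normalized state, with scale $2D$. The cells, weighted by $\tilde q$, together with what remains of $q$, form a full $k$-bit split of $q$. Calmness and Jensen's inequality therefore give
$$\sum_{m,y\text{ retained}}w_m\tilde q(y)|F(p_m,y)-F(p_m,q)|\le80\gamma D+\gamma s,\qquad \mathbf E_m|F(p_m,q)|\le s.\tag{1}$$

*Step 1: Bounding the effects of all splits.* Suppose $D_{K+K_1}(\tilde p,\tilde q)\le D$ and $D\ge100s$. I claim that removing mass $O(\gamma)$ from the two measures makes $D_K\le D/2$.

Call a split *concentrated* if it has at most $K+K_1-3$ bits, total weight at most $2\gamma$, and effect greater than $D/8$. Subtract concentrated splits from $\tilde p$ while any exist. This happens at most seven times, since eight would together form a $(K+K_1)$-bit split with effect greater than $D$.

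Now take any $(K+n^2)$-bit split $M$ of the remaining measure, and refine it as in (1). The discarded labels have effect at most $D/8$. The retained labels and signals contribute at most $80\gamma D+\gamma s+s\le D/8$. Thus the function $e_M(y):=\mathbf E_m|F(p_m,y)|$ has $\tilde q$-integral at most $D/4$ outside a set of mass $\gamma$.

That set may depend on $M$. To remove the dependence, take any convex combination of the functions $e_M$ of $K$-bit splits. By random sampling, it is within $2^{2n-n^2/2}\le D/4$ in $L^1(\tilde q)$ of an average of $2^{n^2}$ of them. Such an average is the function of a $(K+n^2)$-bit split. So, for each convex combination $e$, there is a $\chi:Y\to[0,1]$ with
$$\sum_y\tilde q(y)(1-\chi(y))\le\gamma\qquad\text{and}\qquad\sum_y\tilde q(y)\chi(y)e(y)\le D/2.$$
By the minimax theorem, one $\chi$ works for all $e$. Replacing $\tilde q$ by $\chi\tilde q$ proves the claim.

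Start from $D_{(3n+1)K_1}(p,q)\le2^{2n}$ and apply the claim at most $3n$ times. We obtain $\tilde p,\tilde q$ of mass $1-O(n^{-2})$ with $D_{K_1}(\tilde p,\tilde q)\le100s$.

*Step 2: The protocol.* Apply Lemma 3 and (1) once more, starting from the full split of $\tilde p$ with a single label and taking $D=100s$. Let $q'$ be the normalization of $\tilde q$ on the retained signals. With one bit, Bob moves to $q'$ with probability $1-O(n^{-2})$.

Put $z_m=F(p_m,q)$. Discard also the labels with $|z_m|>n^2s$, which have weight at most $n^{-2}$. Alice sends her label, and the new center is $c_m=c+z_m$. Since
$$F_{c_m}=F-z_m-z_m(G-1),$$
flatness and (1) give $\mathbf E_m\mathbf E_{q'}|F_{c_m}(p_m,y)|=O(\gamma s)$, where the sum is over retained labels.

For each such $m$, choose a full $k$-bit split of $p_m$ maximizing $\mathbf E_i\mathbf E_{q'}|F_{c_m}(p_{m,i}-p_m,y)|$. By Lemma 3(i) and flatness, the weighted sum of these maxima is $O(n^2\theta s)$. Markov's inequality shows that both conditions for $s/2$-calmness hold, except for labels of weight $O(n^{-2})$. ∎

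For a protocol run on $p\otimes q$, let $\mathbf P(\tau)$ be the probability of transcript $\tau$. Let $\mathbf P_G(\tau)$ be its mass under $G\cdot(p\otimes q)$.

**Proposition 1.** *Suppose $G(p,q)\le1$, and $\sum_\tau|\mathbf P(\tau)-\mathbf P_G(\tau)|\le\theta/10$ for every protocol of length at most $5nK_*$. Then $(p,q)$ has a deal of length at most $4nK_*$ with acceptance probability at least $\theta/8$.*

*Proof.* With center zero, the initial state is $2n^3$-calm. Apply Lemma 4 repeatedly, alternating speakers. Stop if the state is not $\theta$-flat, an application fails, the first alternative holds, or $s<2^{-n}$. There are at most $2n$ rounds, and the center stays within $4n^5$ of zero. The probability that an application fails is $O(1/n)$.

The probability of stopping at a state that is not flat is at most $1/10$. To see why, extend the protocol at each such state. One agent, say Alice, sends the label of a split violating flatness, and Bob sends the sign of $G(p_m,y)-1$. The resulting transcripts contribute at least $\theta$ times the probability of that state to $\sum_\tau|\mathbf P(\tau)-\mathbf P_G(\tau)|$.

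If the first alternative holds, the agents use one bit each to reach the open state with probability $1/4$, and then run its deal.

If the state is flat and $s<2^{-n}$, they accept immediately. Say Alice is to speak, and denote the current state by $(p',q')$. Then $\mathbf E_{p'}|F_c(x,q')|\le s$. Splitting $q'$ by the sign of $F_c(p',y)$ shows that $\mathbf E_{q'}|F_c(p',y)|\le2s$. By flatness, both opinions have denominator at least $1/2$, except with probability $O(\theta)$. By Markov's inequality, both opinions are within $2^{-n/2-1}$ of $c$ with probability at least $1-1/n$.

The acceptance probability is at least $(9/10-O(1/n))\,\theta/4\ge\theta/8$. ∎

### 3.4 Correlated Signals

We now return to the agents' actual prior.

**Theorem 2.** *Suppose $\mu\le2^d\,p^\circ\otimes q^\circ$ for some distributions $p^\circ,q^\circ$. Then the agents can $(\varepsilon,\delta)$-agree using private coins and $(d+\log(1/\varepsilon)+1/\delta)^{O(1)}$ bits.*

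*Proof.* Let $n$ be a sufficiently large constant multiple of $d+\log_2(1/\varepsilon)+1/\delta$, rounded up, and put $\zeta=\theta/n^2$. The conversation proceeds in stages. At the start of a stage, let $\nu$ be the posterior given the transcript so far, with marginals $p,q$.

Let $Z$ be the probability of this transcript under $p^\circ\otimes q^\circ$, divided by its probability under $\mu$. Then $\nu\le2^dZ\,p'\otimes q'$ for some distributions $p',q'$. The agents give up if $2^dZ>2^{n/10}$. Since $Z$ is a nonnegative supermartingale under $\mu$, this ever happens with probability at most $2^{d-n/10}\le1/n$. Otherwise, there are two cases.

*Case 1: Some protocol of length at most $5nK_*$ has transcript distributions under $\nu$ and $p\otimes q$ at $\ell^1$-distance greater than $\zeta$.* The agents run it.

Write $I(\nu)$ for mutual information, which is the least relative entropy of $\nu$ with respect to a product distribution. Conditioning $p\otimes q$ on a transcript gives a product distribution. So, for any protocol, the chain rule gives
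$$I(\nu)\ge\mathrm{KL}(\mathbf P_\nu\,\|\,\mathbf P_{p\otimes q})+\mathbf E_\tau I(\nu_\tau),$$
where the first term compares the transcript distributions. Thus no stage increases expected mutual information. By Pinsker's inequality, a stage in Case 1 reduces it by at least $\zeta^2/2$. Since $I(\mu)\le d$, the expected number of such stages is at most $2d/\zeta^2$.

*Case 2: There is no such protocol.* Let $G=\nu/(p\otimes q)$ where this ratio is at most $2^n$, and let $G=0$ elsewhere. By Cauchy–Schwarz,
$$\mathbf E_\nu\sqrt{\frac{\nu}{p\otimes q}}\le2^{n/20}\,\mathbf E_\nu\sqrt{\frac{p'}p\cdot\frac{q'}q}\le2^{n/20}.$$
So the truncation deletes $\nu$-mass at most $2^{-2n/5}$, and Proposition 1 applies. The agents run its deal. They stop if it is accepted, and begin a new stage otherwise.

Let $\rho\ge\theta/8$ be the acceptance probability under $p\otimes q$. Under $\nu$, it is at least $\rho-\zeta\ge\rho/2$.

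For the analysis only, extend the deal by having both agents report their opinions to within $2^{-n/2}$. Call a transcript *bad* if it is accepted and the reports are undefined or more than $3\cdot2^{-n/2}$ apart. Bad transcripts have probability at most $\rho/n$ under $p\otimes q$, and hence at most $\rho/n+\zeta$ under $\nu$.

Opinions are expectations under the truncated prior. By Lemma 1, each is within $2^{-n/5}$ of the actual expectation, except with probability $2^{-n/5}$. It follows that, conditional on acceptance, the actual expectations differ by more than $\varepsilon$ with probability at most $4/n$. The expected number of stages in Case 2 is at most $16/\theta$.

Cut the conversation off after $n(2d/\zeta^2+16/\theta)$ stages. Its length is $n^{O(1)}$. It reaches the cutoff with probability $O(1/n)$, so the total probability of disagreement is $O(1/n)\le\delta$. ∎

### 3.5 Revealing Signals and Deterministic Protocols

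Two steps remain in the proof of Theorem 1.

*Removing the revealing pairs.* Call $x$ a *suspect* for $y$ if $\mu(x\mid y)\ge2^{-d}$, and define suspects for $x$ similarly. Each signal has at most $2^d$ suspects. Choose hash functions on $X$ and $Y$ with $\lceil d+\log_2(200/(\varepsilon\delta))\rceil$ output bits. By averaging over random choices, we can ensure that a false suspect shares the hash of the true signal with probability at most $\varepsilon\delta/100$.

Delete the pairs where this happens, along with those where $d(x,y)>d$. Call the remaining measure $\mu'$. By Lemma 1, the deletion moves each agent's expectation by more than $\varepsilon/4$ with probability at most $2\delta/25$. It therefore suffices to obtain $(\varepsilon/2,\delta/2)$-agreement under $\mu'$.

The agents exchange hashes and report whether a suspect matches. An agent who finds a match knows both signals. That agent announces $f(x,y)$ to within $\varepsilon/4$, and the two then agree to within $\varepsilon/2$.

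Otherwise, the transcript identifies a rectangle $U\times V$ on which $\mu'\le2^d\mu_X\otimes\mu_Y$. Rectangles with $\mu'(U\times V)<\frac\delta{10}\mu_X(U)\mu_Y(V)$ have total mass at most $\delta/10$, and we ignore them. On each other rectangle, the posterior satisfies $\nu\le R\,p\otimes q$ for some distributions $p,q$, where $R=10\cdot2^d/\delta$.

*Removing the coins.* Let $B$ be the length bound of Theorem 2 for density bound $10R/\delta$ and accuracy $(\varepsilon/4,\delta/10)$. Choose $B'=O(B+\log R+\log(1/(\varepsilon\delta)))$ so that $2^BR\,2^{-B'/2}\le\varepsilon\delta/1000$.

If $p(x)>2^{-B'}$, Alice names $x$ in $B'$ bits and Bob announces $f(x,y)$ as above. The same is done with roles exchanged if $q(y)>2^{-B'}$. Let $\nu'$ be the restriction of $\nu$ to the remaining rectangle. If its mass is below $\delta/10$, ignore it. Otherwise, Theorem 2 supplies a randomized protocol of length $B$ for its normalization.

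Freeze the coins independently for each possible signal. This replaces $\beta_\tau(y)$ by indicators $\hat\beta_\tau(y)$, independent across $y$, with the same means. Let $a$ and $\hat a$ be Alice's expectation functions before and after freezing. Since $\sum_y\nu'(f-a)\beta_\tau=0$,
$$|\hat a-a|\sum_y\nu'(x,y)\hat\beta_\tau(y)=\Big|\sum_y\nu'(x,y)(f(x,y)-a)\big(\hat\beta_\tau(y)-\beta_\tau(y)\big)\Big|.$$
By a variance calculation, the right side has mean at most $R\,p(x)2^{-B'/2}$. Summing over $x$ and $\tau$ bounds the mean of $|\hat a-a|$ by $\varepsilon\delta/1000$. The same holds for Bob.

Averaged over freezings, $(x,y,\tau)$ has its original distribution. So, for some freezing, the expectations differ by more than $\varepsilon/2$ on a set of $\nu'$-mass at most $\delta/10+16\delta/1000$. Adding the ignored rectangles gives less than $\delta/2$. Theorem 1 is now proved.

## 4 Some Concluding Remarks

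Theorem 1 concerns communication. The protocol need not be computationally efficient, and I have not tried to optimize the degree of the polynomial. The allowance $\delta$ plays an active role: the unlikely types who create the mask are among those who may end up disagreeing.

The restriction on dependence does more than limit how much mutual information must be used up. It also makes $G$ at most $2^n$, so that a set of pairs with mass $2^{-n^2/2}$ is harmless in Lemma 2. A bound on mutual information alone does not ensure this. Any prior requiring $\varepsilon^{-\Omega(1)}$ bits at fixed $\delta$ must give probability $\Omega(\varepsilon)$ to pairs with $d(x,y)\ge\varepsilon^{-\Omega(1)}$. Whether such a hard prior exists is open.

## 5 Appendix

### Proof of Lemma 2

Both $|F|$ and $G$ are at most $2^{3n}$. An opinion equals $c$ plus $D$ times the corresponding ratio of $F$ to $G$. So it suffices to bring the two ratios within $2^{-3n}$ of each other.

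Set $\eta=2^{-4n}$, $\lambda=A^{-11}$, and $H_t=F-tG$. A *price* is a multiple of $\eta/4$ in $[-3A,3A]$. Let $\varphi(z)=\eta^{-1}(1-|z|/\eta)_+$. Then
$$\varphi(z)=\int e^{\mathrm i\xi z}\hat\varphi(\xi)\,d\xi,$$
where $\hat\varphi$ is even, $0\le\hat\varphi\le1$, and $\int\hat\varphi=1/\eta$.

*Step 1: The mask.* For $\omega\in\mathbb R^L$, define
$$S_\omega=A^{-3}P_1+\sum_j\big[(A^{-6}+\omega_j)P_j^++(A^{-6}-\omega_j)P_j^-\big].$$
Take $\omega=\omega'+\omega''$. All coordinates are independent centered Gaussians, with standard deviation $A^{-7}$ in $\omega'$ and $A^{-32}$ in $\omega''$. Call a draw *small* if every coordinate is within $n$ standard deviations of zero. This has probability $1-o(1)$. For a small draw, $S_\omega$ is a nonnegative measure of mass at most $2A^{-3}$.

Given a small $\omega'$ and $y\in J$, the function $t\mapsto H_t(P_0+S_{\omega'},y)$ has slope in $[-2,-\frac12]$ and a zero in $[-2A,2A]$. Choose $t_0$ so that the signals in $J$ whose zero is within $A^{-30}$ of $t_0$ have mass at least $A^{-32}/5$. If $\omega'$ is not small, take $t_0=0$. Define
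$$Z^\circ(y)=H_{t_0}(P_0+S_{\omega'},y),\qquad v(y)=\int_{|\xi|\le A^9}e^{\mathrm i\xi Z^\circ(y)}\hat\varphi(\xi)\,d\xi.$$

Let $h^+$ and $h^-$ be the indicators of $\{F(P_0,y)>u\}$ and $\{F(P_0,y)<\ell\}$. Partition $X$ into classes by rounding, to precision $2^{-5n}$, the six numbers
$$F(x,gq),\quad G(x,gq),\qquad g\in\{(v+\lambda)1_J,\ h^+,\ h^-\}.$$
This gives a full $O(n)$-bit split $(w_i,p_i)$ of $P_0$. It depends on $\omega'$ but not on $\omega''$.

Fix a class $i$, which I omit from some of the notation. Call $y$ *disturbed* if $\Delta_i(y)>A^{-90}$. For $y\in J$, let
$$Z_t'(y)=H_t(P_0+S_\omega,y),\qquad Z_t(y)=\begin{cases}Z'_t(y)&\text{if $y$ is disturbed,}\\ H_t(p_i+S_\omega,y)&\text{otherwise.}\end{cases}$$
Define the real functions $g_t$ and $e_t$ on $J$ by
$$g_t=\int_{A^9<|\xi|\le A^{34}}e^{\mathrm i\xi Z'_t}\hat\varphi\,d\xi+\int_{|\xi|>A^{34}}e^{\mathrm i\xi Z_t}\hat\varphi\,d\xi,\qquad \varphi(Z_t)=v+g_t+e_t.\tag{2}$$

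Let $\mathcal T$ be the set of prices within $2A^{-30}$ of $t_0$. For a small draw and $t\in\mathcal T$, we have $|Z_t-Z^\circ|\le5A^{-30}$ and $|Z_t-Z_t'|\le4A^{-89}$. Hence
$$|e_t|\le A^{18}\cdot5A^{-30}+A^{68}\cdot4A^{-89}\le\lambda.\tag{3}$$

*Step 2: The function $g_t$ hardly affects Alice.* Both $Z_t(y)$ and $Z_t'(y)$ contain the term $\langle\omega,r^t(y)\rangle$, where $r^t_j(y)=H_t(P_j^+-P_j^-,y)$. By (a) and (b), $\|r^t(y)-r^t(y')\|_2\ge1/(2A)$ outside a set of pairs of mass $2^{-n^2/2}$.

Fix $x$, a price $t$, and $|\xi|>A^9$. Expand the square and use the Gaussian characteristic function to obtain
$$\mathbf E_{\omega'}\Big|\sum_{y\in J}q(y)F(x,y)e^{\mathrm i\xi Z_t'(y)}\Big|^2\le2^{6n}\big(2^{-n^2/2}+e^{-A^2/8}\big).$$
For $|\xi|>A^{34}$, the same bound holds for $Z_t$. Here we first fix $\omega'$, which fixes the classes and the disturbed signals, and then average over $\omega''$. Both bounds also hold with $G$ in place of $F$.

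Put $\mathrm{err}_t(x)=|F(x,g_t1_Jq)|+|G(x,g_t1_Jq)|$, using the $g_t$ of the class containing $x$. Integrate against $\hat\varphi$ and sum over all $2^{O(n)}$ prices. The expectation of $\sum_t\mathbf E_{P_0}\mathrm{err}_t$ is at most $2^{-n^2/4+O(n)}$. We can therefore fix a small draw with
$$\sum_t\mathbf E_{P_0}\mathrm{err}_t\le2^{-n^2/5}.\tag{4}$$

*Step 3: Usable prices.* Call class $i$ *good* if $\mathbf E_q\Delta_i\le A^{-140}$. By (d), good classes have weight at least $1-1/A$. Fix one, and let $M_t=\mathbf E_q[1_J\varphi(Z_t)]$.

For $y\in J$, the slope of $Z_t(y)$ in $t$ lies in $[-2,-\frac12]$. So $\sum_t\eta\varphi(Z_t(y))\le17$. Adding $\omega''$ and, for undisturbed $y$, replacing $P_0$ by $p_i$ moves the zero by $o(A^{-30})$. The choice of $t_0$ thus gives
$$\sum_{t\in\mathcal T}\eta M_t\ge A^{-32}/10.$$

Call $t\in\mathcal T$ *usable* if
$$M_t\ge A^{-3}\qquad\text{and}\qquad\mathbf E_q[1_J\varphi(Z_t)\Delta_i]\le A^{-100}M_t.$$
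Prices violating the first condition contribute at most $17A^{-33}$ to the preceding sum. Prices violating the second contribute at most $17A^{-40}$. So usable prices contribute at least $A^{-33}$.

*Step 4: Balancing.* For a usable $t$, let $V_t^0=1_J(\varphi(Z_t)-e_t+\lambda)$, which is nonnegative by (3). Where $\varphi(Z_t(y))>0$, we have
$$H_t(p_i,y)=-H_t(S_\omega,y)+O(\eta+A\Delta_i(y)).$$
By (a), $H_t(S_\omega,y)=A^{-3}(F(P_1,y)-t)+O(LA^{-5})$. The term $\lambda-e_t$ contributes $O(\lambda A)$ to $H_t(p_i,V_t^0q)$. Therefore
$$H_t(p_i,V_t^0q)=A^{-3}\,\mathbf E_q\big[1_J\varphi(Z_t)\,(t-F(P_1,y))\big]+o(A^{-4})M_t.$$
This number is $O(A^{-2})M_t$ in absolute value. By (c), it is positive if $t>u$ and negative if $t<\ell$.

If it is negative, then $t\le u$, and (c), (d), and goodness give $H_t(p_i,h^+q)\ge1/(2A)$. If it is positive, then similarly $H_t(p_i,h^-q)\le-1/(2A)$. So there are a sign and a number $0\le\lambda_t=O(M_t/A)$ such that
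$$V_t:=V_t^0+\lambda_th^\pm\qquad\text{satisfies}\qquad H_t(p_i,V_tq)=0.\tag{5}$$

*Step 5: The deal.* The measures $w_i(p_i+S_\omega)/(2L+2)$, over good classes, sum to at most $\bar P$. Alice implements this split. Given her label $i$, Bob sends each usable price $t$ with probability $\eta V_t(y)/20$, and quits otherwise. These probabilities sum to at most $(17+o(1))/20$. A transcript is accepted if Bob sends a price. By Step 3, the acceptance probability is at least $A^{-34}$.

Given $(i,t)$, the signals have distributions proportional to $p_i+S_\omega$ and $V_tq$. With probability $1-O(1/A)$, $x$ comes from the component $p_i$, and $y$ comes from the component $1_J\varphi(Z_t)q$ and is undisturbed. Then $|Z_t(y)|\le\eta$, so Bob's ratio is within $2\eta$ of $t$.

By (2), $V_t=(v+\lambda)1_J+\lambda_th^\pm+g_t1_J$. So, for $x$ in class $i$, the numbers $F(x,V_tq)$ and $G(x,V_tq)$ differ from their class averages by at most
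$$(1+\lambda_t)2^{-5n}+\mathrm{err}_t(x)+\mathbf E_{p_i}\mathrm{err}_t.$$
By (4), the last two terms are at most $2^{-5n}$, except on an event of unconditional probability $2^{-\Omega(n^2)}$. This event remains negligible conditional on acceptance. The class averages have ratio exactly $t$ by (5), and $G(p_i,V_tq)\ge M_t/4$. Hence Alice's ratio is within $O(A^42^{-5n})\le\eta$ of $t$. The two ratios differ by at most $3\eta\le2^{-3n}$. ∎

### Proof of Lemma 3

Write $F=F_c/D$, so that $|F|\le2^{3n}$.

*Step 1: Refining.* Refine the split by $k$ bits whenever (i) fails. Let $\psi(z)=(1+|z|)\ln(1+|z|)-|z|$. Then $\psi''(z)=1/(1+|z|)$, and $0\le\psi(z)\le3n|z|$ on the relevant range.

Let $z=F(p_m,y)$ and $z'=F(p_{m,i},y)$ be the values before and after a refinement. As long as the split has at most $K+K_0$ bits, $\mathbf E|z|$ and $\mathbf E|z'|$ are at most one. Since $z$ is the conditional mean of $z'$, Taylor's theorem and Cauchy–Schwarz give
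$$\mathbf E\psi(z')-\mathbf E\psi(z)\ge\frac12\mathbf E\frac{(z'-z)^2}{1+|z|+|z'|}\ge\frac{(\mathbf E|z'-z|)^2}6\ge\frac{\theta^2}6.$$
The potential is at most $3n$. So the process stops within $18n/\theta^2$ steps, and (i) then holds.

*Step 2: Grouping labels.* Discard the labels with $\mathbf E_q|F(p_m,y)|>n^3$. They have weight at most $\gamma$. For each other label, define $u_m$ and $\ell_m$ by
$$\mathbf E_q(F(p_m,y)-u_m)_+=\gamma=\mathbf E_q(\ell_m-F(p_m,y))_+.$$
Then $u_m\ge-n^3-1$ and $\ell_m\le n^3+1$.

Partition $[-2^{3n},2^{3n}]$ into $O(n^7)$ intervals $[z,z']$ with $z'-z\le n^{-6}(1+\min\{|z|,|z'|\})$. Group labels by the intervals containing $u_m$ and $\ell_m$. There are at most $n^{15}$ groups. Discard groups of weight less than $n^{-18}$, losing weight at most $\gamma$.

Fix a retained group, with intervals $[u,u']$ and $[\ell',\ell]$. For the rest of the proof, a random label is drawn from this group in proportion to its weight. Let $P_1$ be the mean of $p_m$, and put $\bar F(y)=F(P_1,y)$. Call $y$ *high* if $\bar F(y)>u-\gamma$, *low* if it is not high and $\bar F(y)<\ell+\gamma$, and *middle* otherwise.

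For independent random labels $m,m'$, set
$$W=F(p_m-p_{m'},y)-F(p_m-p_{m'},y').$$
Then $\mathrm{dist}(y,y'):=\mathbf E|W|$ is a pseudometric. Call $y$ *isolated* if its closed ball of radius $\gamma$ has $q$-mass at most $2^{-n^2}$.

*Step 3: Isolated middle signals are rare.* Suppose they have mass at least $n^{-18}$. I show that $(p,q)$ is open, a contradiction.

Let $P_0=p_m$ for a random label. Independently for each $j\le L$, choose $i$ uniformly from $\{1,\dots,5n\}$, and let each of $P_j^+$ and $P_j^-$ be the average of $p_m$ over $2^i$ independent random labels.

Consider a pair with $\mathrm{dist}(y,y')>\gamma$. Let $h_i$ be the largest number with $\mathbf P(|W|\ge h_i)\ge2^{-i}$. Since $|W|\le2^{4n}$,
$$\gamma<\mathbf E|W|\le\sum_{i=1}^{5n}2^{-i}h_i+2^{-n}.$$
So $2^{-i}h_i\ge\gamma/(6n)\ge1/A$ for some $i$. Among $2^i$ independent copies of $W$, at least one has magnitude $h_i$ or more with probability at least $1-1/e$. Since $W$ is symmetric, reversing the signs of all copies except the first such one shows that the sum has magnitude at least $h_i$ with probability at least $0.3$.

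Thus each $j$ has $|r_j(y)-r_j(y')|\ge1/A$ with probability at least $0.06/n$. No $j$ does so with probability at most $e^{-0.06n^3}$.

Let $J$ be the set of isolated middle signals that satisfy the pointwise bounds in Lemma 2(a). We check the four conditions.

* By flatness and Markov's inequality, the expected mass violating those bounds is at most $(2L+2)(n^3/A+4\theta n^{18}/\theta_0)=o(n^{-18})$. So (a) holds with probability $1-o(1)$.
* The pairs in (b) have expected mass at most $2^{-n^2}+e^{-0.06n^3}$. So (b) holds with probability $1-o(1)$.
* Condition (c) holds because $u\le u_m$, $\ell\ge\ell_m$, and $\gamma\ge1/A$.
* Choose the worst $n^2$-bit split for every label simultaneously. By (i) and flatness, both quantities in (d) have expectation $O(\theta n^{18})=o(\theta_0)$. So (d) holds with probability $1-o(1)$.

All four conditions therefore hold with probability at least $1/2$. The unconditional mean of $\bar P$ is $P_1\le n^{18}p$, so its mean conditional on this event is at most $2n^{18}p$.

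Every $\bar P$ is a mixture of the same at most $2^{K+K_0}$ distributions. By Carathéodory's theorem, the conditional mean is a convex combination of at most $2^{K+K_0}$ values of $\bar P$ to which Lemma 2 applies. Alice can thus reach one of these with probability $n^{-18}/2$. Running its deal gives acceptance probability at least $n^{-18}A^{-34}/2\ge\theta$ within $2K_*$ bits. This is the contradiction.

*Step 4: The cells.* Discard every signal that is isolated and middle for some retained group. By Step 3, the discarded mass is at most $n^{15}n^{-18}=\gamma$.

Fix a group again. For high $y$, averaging over a random label gives
$$\mathbf E|F(p_m,y)-u'|=2\mathbf E(F(p_m,y)-u')_++u'-\bar F(y).$$
The first term has $q$-integral at most $2\gamma$. The rest is at most $\gamma+n^{-6}(1+|u|)$, and $|u|\le|\bar F(y)|+2n^3$ for high $y$. Since $\mathbf E_q|\bar F|\le n^3$, replacing $F(p_m,y)$ by $u'$ on high signals causes mean error at most $7\gamma$. The same holds for $\ell'$ on low signals.

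Among the retained middle signals, take a maximal set of representatives at pairwise distances greater than $2\gamma$. Their balls of radius $\gamma$ are disjoint, and each has mass greater than $2^{-n^2}$. So there are at most $2^{n^2}$ representatives. Each retained middle $y$ is within $2\gamma$ of a representative $y^*$, and Jensen's inequality gives
$$\mathbf E\big|F(p_m,y)-\bar F(y)-F(p_m,y^*)+\bar F(y^*)\big|\le2\gamma.$$

For every group, record whether $y$ is high, low, or middle. In the middle case, also record $y^*$ and the value of $\bar F(y)$ to within $\gamma$. The record has $O(n^{17})<k$ bits. Let the cells be the sets of retained signals with the same record.

We have approximated $F(p_m,y)$ by a function of $m$ and the cell of $y$, with total mean error at most $17\gamma$. Replacing that function by the conditional mean $F(p_m,q_{[y]})$ at most doubles the error. This proves (ii). ∎
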